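\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\ATE}{ATE}
\DeclareMathOperator{\DID}{DID}
\DeclareMathOperator{\MAD}{MAD}

\title{Can Selection on Gains Be Differenced Out?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Firm effects estimated from movers are generally not causal if workers choose jobs on the basis of their own gains. We show that, in a model of on-the-job search, this selection can be removed using only the dates at which jobs begin. Every worker has her own offer distribution, contact rates, preferences and initial job. Rejected offers, amenities and the reasons for moves are unobserved. If workers rank jobs consistently, then this period's hires minus the survivors among last period's hires are distributed exactly as randomly assigned workers. Three periods therefore identify average causal firm effects when workers meet firms in the same proportions. Four periods identify them, through an AKM regression with weights $+1$ and $-1$, when meetings are sorted arbitrarily and mean offers are additive. In both cases one period fewer is not enough. With transitory taste shocks, the selection that remains is proportional to the probability of a preference cycle. Explicit weights remove it at a geometric rate in the length of the panel, and no method can converge faster than geometrically.
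\end{abstract}

\section{Introduction}

Since \citet{AKM}, henceforth AKM, economists have measured what a firm pays by the wage changes of the workers who join and leave it. This measure has a causal meaning if workers do not move on the basis of their own gains. Yet finding a better match is a leading reason to change jobs. \citet{HLMSW} show that a robust causal reading of AKM contrasts requires mobility to be mean independent of gains, and that this requirement is untestable in their two-period setting. \citet{KP} show that no test of fit to movers' mean wage changes can reveal the bias. Both papers turn to bounds, based on a tolerance for selection or on a restriction on its sign. We show that in a standard class of search models the selection can instead be removed. The only additional information needed is the date at which each job began.

In the model, a worker draws job offers and decides whether to take them. Her decision may depend in an unknown way on the wage, match quality and amenities of both the offered job and the current one. The main restriction is that, once an offer is in hand, her choice between two jobs does not depend on which of them she holds. Every primitive may differ across workers. We ask three questions. First, which comparisons of workers are free of selection? Second, which causal parameters do these comparisons identify? Third, would less data suffice?

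The answer to the first question is a difference between two cohorts of hires. Give weight $+1$ to workers hired this period, weight $-1$ to workers hired last period who are still in the job, and weight zero to all others. Both cohorts are selected. If a worker has a stable ranking of jobs, however, the weighted distribution of her job is exactly proportional to her offer distribution. This holds whatever her ranking and whatever job she started in. If transitory shocks make her choices inconsistent, the error has an exact expression in terms of the probability that her choices among three jobs form a cycle. We construct weights on longer histories that reduce this error geometrically, again with no knowledge of any primitive.

These representations answer the second question. Suppose first that workers meet firms in the same proportions, while the wages offered to them are unrestricted. With stable rankings, three periods identify the distribution of potential wages at every firm for one common, positively weighted population of workers. Following workers through two moves identifies the effects for a randomly drawn worker. The dispersion of causal firm effects can be estimated at the parametric rate even if the number of workers per firm stays bounded. Suppose next that workers meet firms in arbitrary proportions, while mean offers are additive in a worker effect and a firm effect. Then four periods identify the firm effects by a signed AKM regression, despite selection on match effects. Without stable rankings, the corresponding contrasts hold up to a geometrically small error.

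The answer to the third question is no. With two periods, every vector of causal firm effects can fit the same data. With sorted meetings, three periods are not enough. Without stable rankings, no finite panel gives point identification, and the worst-case ambiguity declines no faster than geometrically.

The usual way to learn an offer distribution is to observe offers, as in \citet{HM}, or to isolate moves known to be involuntary, in the spirit of \citet{GK}. We need neither. \citet{Barlevy} and \citet{BN} use record statistics to identify a common offer distribution when workers rank jobs by pay, and the latter allow left-censored histories. \citet{TV} study nonparametric identification of a job ladder with comparative advantage and amenities from long work histories. \citet{AMS} and \citet{BLM} accommodate forms of endogenous mobility with finitely many latent classes. Our moment conditions hold worker by worker, as in the functional differencing of \citet{Bonhomme}, so they need no model of heterogeneity. The closest antecedent of our first identity is the steady-state relation between recruitment and separations in the model of \citet{BM}, emphasized by \citet{Manning}. In a steady state the identity follows quickly from those classical formulas. To our knowledge, its validity from an arbitrary initial job, its extension to general choice rules, and the resulting identification theory are new. The paper is theoretical and does not assess how well the model fits any data set.

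Section~\ref{sec:prelim} presents the model. Section~\ref{sec:anatomy} derives the representations. Sections~\ref{sec:common} and~\ref{sec:akm} apply them to firm effects. Section~\ref{sec:necessity} shows that the data requirements cannot be weakened and discusses the assumptions. All proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Jobs and offers.} There are $K$ firms. A job $x$, a point of a standard Borel space, lists everything that matters to the worker. The researcher sees only its firm $J(x)$ and its real log starting wage $w(x)$. A worker's type $\theta$ specifies her initial job $X_0$, her offer distribution $F_\theta$, and her mobility rule $a_\theta$. In each period $t\ge1$ she draws $Z_t\sim F_\theta$, independently of the past. Given the past and $Z_t$, she moves with probability $a_\theta(X_{t-1},Z_t)$, in which case $M_t=1$ and $X_t=Z_t$. Otherwise $M_t=0$ and $X_t=X_{t-1}$. An \emph{economy} is a distribution of $\theta$, and all primitives are jointly measurable.

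\medskip\noindent{\bf Data.} A panel of $T$ periods records $J(X_t)$ and $w(X_t)$ for $0\le t\le T-1$, together with $M_1,\dots,M_{T-1}$.\footnote{A new job may have the same index $J$ as the old one, and we take such a move to be recorded. This is automatic when $J$ indexes groups of small firms, such as industries or size classes.}

\begin{assumption}[selection on gains]\label{ass:sel}
For every $\theta$:
\begin{enumerate}[(i)]
\item $a_\theta(x,y)=\delta_\theta+\lambda_\theta\,p_\theta(x,y)$, where $\delta_\theta>0$, $\lambda_\theta\ge0$, $\delta_\theta+\lambda_\theta\le1$ and $0\le p_\theta\le1$;
\item $p_\theta(x,y)+p_\theta(y,x)=1$ for all jobs $x,y$.
\end{enumerate}
\end{assumption}

Here $\lambda_\theta$ is the probability of having a choice, and $p_\theta(x,y)$ is the probability of choosing $y$ over $x$. Part (ii) holds whenever the worker compares $u_\theta(y)+e'$ with $u_\theta(x)+e$, where $u_\theta$ is any value function, the shocks $(e,e')$ are exchangeable, and ties are split evenly. The floor $\delta_\theta$ may represent involuntary moves that the researcher cannot tell from quits, as in \citet{JPR}. It may also arise with no involuntary moves, for instance from bounded values and logit taste shocks of the kind used by \citet{Sorkin}. Random mobility would require $a_\theta$ to be constant. Assumption~\ref{ass:sel} requires only its symmetric part to be constant, and leaves the shape of its antisymmetric part free.

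\begin{assumption}[regularity]\label{ass:reg}
There is a $\kappa<\infty$ with $\lambda_\theta/\delta_\theta\le\kappa$ for all $\theta$, and $E\int|w|\,dF_\theta<\infty$.
\end{assumption}

None of our weights uses the value of $\kappa$.

\begin{definition}[job ladder]
The economy is a \emph{job ladder} if for every $\theta$ there is a function $u_\theta$ such that $u_\theta(Z_t)$ has no atoms and
$p_\theta(x,y)=\ind\{u_\theta(y)>u_\theta(x)\}+\frac12\ind\{u_\theta(y)=u_\theta(x)\}$.
\end{definition}

Each worker has her own ladder, and it need not order jobs by their wages. We drop the subscript $\theta$ when the type is fixed, and write
\[
H:=\delta+\lambda,\qquad C:=2\delta+\lambda,\qquad h(x):=\int a(x,y)F(dy),\qquad F(g):=\int g\,dF .
\]
Thus $a(x,y)+a(y,x)=C$, and $h(x)\in[\delta,H]$ is the probability of leaving job $x$.

\medskip\noindent{\bf Target parameters.} Let $f_\theta(j):=F_\theta(J=j)$. When $f_\theta(j)>0$, the potential wage $Y(j)$ is the wage of a job drawn from $F_\theta(\cdot\mid J=j)$, independently across $j$. It is what the worker would earn if assigned to an opening at firm $j$, whether or not she prefers it to her current job. Put $m_\theta(j):=E[Y(j)\mid\theta]$. For a weight $v=v(\theta)\ge0$ with $0<E[v]<\infty$, supported on types for which the relevant potential wages are defined, let
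\[
\mu(j;v):=\frac{E[v\,m_\theta(j)]}{E[v]},\qquad \ATE(o,d;v):=\mu(d;v)-\mu(o;v).
\]
The choice $v=1$ gives the effect for a randomly drawn worker. We write $\MAD(Y;v)$ for the $v$-weighted mean absolute deviation of $Y$ from its $v$-weighted mean.

\medskip\noindent{\bf Two environments.} The economy has \emph{common shares} if $f_\theta(j)=f_j>0$ for all $\theta$ and $j$. The wages offered by each firm to each worker are then unrestricted. It has \emph{additive offers} if $m_\theta(j)=\alpha_\theta+\psi_j$ whenever $f_\theta(j)>0$. This is the AKM model with mean-zero match effects, imposed on offered wages. The shares $f_\theta(j)$ are then unrestricted.

\begin{example}\label{ex}
There are three firms, $\delta=0.05$ and $\lambda=0.15$. An offer consists of a uniformly drawn firm $j$ and an independent match quality $r$, uniform on $[0,1]$. Workers rank jobs by $r$. The wage is $\psi_j+\sigma_j(r-\frac12)$, with $\psi=(0,0.02,0.04)$ and $\sigma=(1,0.5,0)$. The economy has common shares and additive offers, and the causal firm effects are $\psi$.

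In steady state, $r$ has density $\delta H/h(r)^2$, where $h(r)=0.2-0.15r$. Among movers, the old and the new match quality each have density proportional to $1/h(r)$, with mean $4/3-1/\log4\approx0.612$. The mean wage change of movers from $o$ to $d$ is therefore $\bar\psi_d-\bar\psi_o$, where
\[
\bar\psi\approx\psi+0.112\,\sigma=(0.112,\,0.076,\,0.040).
\]
All the cycle restrictions of \citet{HLMSW} hold. The event study of \citet{CHK} is exactly symmetric. Yet AKM ranks the firms in reverse order. Selection has opposite signs in the two directions of a move, so the shared-sign assumption of \citet{KP} fails as well.
\end{example}

\section{The Anatomy of Selection}\label{sec:anatomy}

\subsection{A representation result}

Define the weight
\[
W:=M_2-M_1(1-M_2).
\]
It equals $+1$ if the job held in period 2 began in period 2, $-1$ if that job began in period 1, and zero otherwise. It can be computed from a single cross section that records tenure.

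If the worker makes independent choices from each pair among three jobs, the probability that these choices form a cycle is
\[
\chi(x,y,z):=p(x,y)p(y,z)p(z,x)+p(y,x)p(z,y)p(x,z)\in[0,1].
\]
The following identity is a relative of the classical count of circular triads in \citet{KS}.

\begin{lemma}[three jobs]\label{lem:triple}
Under Assumption~\ref{ass:sel}, for all $x,y,z$,
\begin{equation}\label{eq:triple}
a(x,z)a(z,y)+a(x,y)a(y,z)-a(x,y)a(x,z)=\delta H+\lambda^2\chi(x,y,z).
\end{equation}
\end{lemma}

The left side of \eqref{eq:triple}, averaged over $z$, is exactly what $W$ measures.

\begin{theorem}[hires minus survivors]\label{thm:rep}
Suppose Assumption~\ref{ass:sel} holds. For every type $\theta$ and every $F_\theta$-integrable function $g$,
\begin{equation}\label{eq:rep}
E[Wg(X_2)\mid\theta]=\int g(y)\Big\{\delta H+\lambda^2\int\chi(X_0,y,z)F(dz)\Big\}F(dy).
\end{equation}
In particular, on a job ladder,
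\begin{equation}\label{eq:ladder}
E[Wg(X_2)\mid\theta]=\delta H\,F(g).
\end{equation}
\end{theorem}

The right side of \eqref{eq:ladder} involves neither the worker's ranking nor her initial job. After weighting, her job is a fresh draw from her offer distribution.

To see why, read $\delta$ as the probability of an involuntary move. Consider a worker who chooses $y$ in period 1 and keeps it in period 2. Had the events of the two periods come in the opposite order, she would have been hired at $y$ in period 2. The two orders are equally likely, so these histories cancel. Two terms remain. Workers forced into some job $z$ who then choose $y$ contribute $\delta\lambda P\{u(Z)<u(y)\}$. Workers forced into $y$ in period 2, net of the survivors among those forced into $y$ in period 1, contribute $\delta^2+\delta\lambda P\{u(Z)>u(y)\}$. The first term favors good jobs and the second favors bad jobs. Their sum is $\delta H$ at every job.

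\medskip\noindent{\bf Example~\ref{ex} (continued).} Take a worker who starts at $r=\frac12$. The density of being hired in period 2 is $0.051875$ at $r=\frac14$ and $0.1925$ at $r=\frac34$. The density of being hired in period 1 and staying is $0.041875$ and $0.1825$ at the same two points. Each cohort overrepresents the better match by a factor of about four. The difference between the cohorts is $0.01$ at both points.

\subsection{Removing the cycle term}

With transitory taste shocks, choices can cycle and \eqref{eq:rep} retains some selection. Further periods remove it. Let $S_k$ be the number of periods among $3,\dots,k+2$ in which the worker does not move, with $S_0=0$. For $n\ge0$, define
\[
W_{n,k}:=\binom nk(-1)^{S_k}W,\qquad V_n(g):=\sum_{k=0}^nW_{n,k}\,g(X_{k+2}).
\]
This statistic uses $n+3$ periods, and $V_0(g)=Wg(X_2)$. Let
\[
v_n(\theta):=E[V_n(1)\mid\theta],\qquad
\varepsilon_n:=\frac{\kappa^2}{1+\kappa}\Big(\frac{1+\kappa}{2+\kappa}\Big)^n .
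\]

\begin{theorem}[general choice rules]\label{thm:geo}
Suppose Assumptions~\ref{ass:sel} and~\ref{ass:reg} hold. For every $\theta$ and $n$, we have $\delta HC^n\le v_n\le(\delta H+\lambda^2)C^n$, and there is a function $q_n$ such that
\begin{equation}\label{eq:geo}
E[V_n(g)\mid\theta]=v_n\int g\,q_n\,dF,\qquad \frac1{1+\varepsilon_n}\le q_n\le1+\varepsilon_n,
\end{equation}
for every $F$-integrable $g$. On a job ladder, $q_n=1$ $F$-almost everywhere.
\end{theorem}

The mechanism has a network interpretation. Let $Ag(x):=\int a(x,y)g(y)F(dy)$, and let $h$ also denote multiplication by $h$. The steady-state distribution of jobs is the left null vector of the Laplacian $h-A$ of the worker's latent job network. Assumption~\ref{ass:sel}(ii) makes the \emph{offer} distribution the leading left eigenvector of the signless Laplacian $h+A$. Neither operator is observed. The signs and binomial coefficients in $V_n$ nevertheless carry out $n$ steps of the power method for $h+A$, for all workers at once.

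\section{Causal Firm Effects with Common Shares}\label{sec:common}

\subsection{Identification}

Write $\ind_j(x):=\ind\{J(x)=j\}$.

\begin{theorem}[ATE recovery]\label{thm:common}
Suppose Assumptions~\ref{ass:sel} and~\ref{ass:reg} hold and shares are common.
\begin{enumerate}[(i)]
\item On a job ladder, for every firm $j$ and every $\phi$ with $E|\phi(Y(j))|<\infty$,
\[
\frac{E[W\phi(w(X_2))\ind_j(X_2)]}{E[W\ind_j(X_2)]}=\frac{E[\delta H\,\phi(Y(j))]}{E[\delta H]} .
\]
Hence three periods identify $\ATE(o,d;\delta H)$ for all firms $o,d$.
\item For any choice rule and every $n\ge0$,
\[
\left|\frac{E[V_n(w\ind_j)]}{E[V_n(\ind_j)]}-\mu(j;v_n)\right|\le\varepsilon_n(1+\varepsilon_n)\MAD(Y(j);v_n).
\]
\end{enumerate}
\end{theorem}

Histories receive signed weights, but every type of worker receives a positive weight, and that weight is the same at every firm. The effects in part (i) therefore add up. They equal the effects for a randomly drawn worker if $(\delta_\theta,\lambda_\theta)$ is independent of potential wages. The next result removes the weights without that condition.

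Let $X'$ and $X''$ be the worker's first and second new jobs. Let $\tau$ be the number of periods between the first and the second move.

\begin{theorem}[a randomly drawn worker]\label{thm:ate}
Suppose Assumptions~\ref{ass:sel} and~\ref{ass:reg} hold.
\begin{enumerate}[(i)]
\item On a job ladder, for every $\theta$ and every $F_\theta$-integrable $g$,
\begin{equation}\label{eq:twomoves}
E\big[g(X')+M_1\tau\{g(X'')-g(X')\}\mid\theta\big]=F_\theta(g).
\end{equation}
With common shares, histories up to the second move thus identify $\ATE(o,d;1)$. A truncated statistic, defined in \eqref{eq:Dt} and using $n+2$ periods, has conditional mean $c_n(\theta)F_\theta(g)$, where $1-(1+n\delta)(1-\delta)^n\le c_n\le1$.
\item For any choice rule, $m_\theta(j)$ is almost surely a known function of the worker's infinite history whenever $f_\theta(j)>0$. If $f_\theta(o)f_\theta(d)>0$ almost surely, an infinite panel thus identifies $\ATE(o,d;1)$, with neither common shares nor additive offers.
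\end{enumerate}
\end{theorem}

Part (i) does not depend on the length of a period. Let $\tau_0$ be the waiting time until the first move. Dividing \eqref{eq:twomoves} by $h(X_0)$ gives
\[
E[\tau_0g(X')+\tau\{g(X'')-g(X')\}\mid\theta]=F_\theta(g)/h(X_0).
\]
The left side depends only on the law of the sequence of jobs and on their mean durations. The formula therefore holds for Poisson arrivals in continuous time as well.

\subsection{Dispersion in pay with many small firms}

For fixed $K$, the estimands in Theorem~\ref{thm:common} are ratios of means and inference is standard. With many small firms, the dispersion of the causal effects can still be estimated accurately. We omit each worker's own product term, in the spirit of \citet{KSS}. For $N$ independent workers, let $(W_i,J_i,Y_i)$ be the weight, firm and starting wage in period 2. Define
\[
U_{rs}:=\frac{K}{N(N-1)}\sum_{i\ne i'}\ind\{J_i=J_{i'}\}W_iW_{i'}Y_i^rY_{i'}^s,\qquad
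\widehat{\mathcal V}:=\frac{U_{11}}{U_{00}}-\Big(\frac{U_{10}}{U_{00}}\Big)^2 .
\]
This is a signed covariance of coworkers' wages. Its target is
\[
\mathcal V:=\sum_j\omega_j\mu_j^2-\Big(\sum_j\omega_j\mu_j\Big)^2,\qquad \mu_j:=\mu(j;\delta H),\qquad \omega_j:=\frac{f_j^2}{\sum_kf_k^2}.
\]

\begin{proposition}[dispersion]\label{prop:var}
Consider a sequence of job ladders with common shares that satisfy Assumption~\ref{ass:sel}. Suppose $f_j\le B/K$, $E[Y(j)^2]\le B$ and $E[\delta H]\ge1/B$ for all $j$ and a fixed $B$. If $K=o(N^2)$, then
$\widehat{\mathcal V}-\mathcal V=O_p(N^{-1/2}+K^{1/2}/N)$.
\end{proposition}

The rate is $N^{-1/2}$ when $K=O(N)$. The observed mobility network need not be connected.

\section{AKM with Signed Weights}\label{sec:akm}

If workers meet different firms, wages must be compared within a worker. One more period makes this possible. The weight $W$ turns the \emph{origin} of a move in period 3 into a random draw. The destination is still selected. Pooling the two directions of a move removes that selection too, because $a(y,z)+a(z,y)$ is constant.

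For a function $G$ of two jobs, let
\[
V_n^+(G):=\sum_{k=0}^nW_{n,k}\,M_{k+3}\,G(X_{k+2},X_{k+3}).
\]
Put $\Delta(y,z):=w(z)-w(y)$ and $I_{od}(y,z):=\ind_o(y)\ind_d(z)$. For $o\ne d$, define
\[
P_n(o,d):=E[V_n^+(I_{od}+I_{do})],\qquad
\DID_n(o,d):=\frac{E[V_n^+(\Delta\,(I_{od}-I_{do}))]}{P_n(o,d)} .
\]
Call $o$ and $d$ \emph{linked} if $f_\theta(o)f_\theta(d)>0$ with positive probability. Let $v_n^{od}:=Cv_nf_\theta(o)f_\theta(d)$.

\begin{theorem}[signed AKM regression]\label{thm:akm}
Suppose Assumptions~\ref{ass:sel} and~\ref{ass:reg} hold.
\begin{enumerate}[(i)]
\item If $o$ and $d$ are linked, then $P_n(o,d)>0$ and
\[
|\DID_n(o,d)-\ATE(o,d;v_n^{od})|\le\varepsilon_n(1+\varepsilon_n)\MAD\big(Y(d)-Y(o);v_n^{od}\big).
\]
On a job ladder, the left side is zero for every $n\ge0$.
\item Suppose the economy is a job ladder with additive offers and the graph of linked firms is connected. Consider the population regression of $w(X_3)-w(X_2)$ on $\ind_j(X_3)-\ind_j(X_2)$, $j=2,\dots,K$, with no intercept and with weight $WM_3$. Its normal equations have the unique solution $(\psi_j-\psi_1)_{j=2}^K$.
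\end{enumerate}
\end{theorem}

Part (ii) is the usual regression for movers with one change. Movers who leave a job after one period get weight $+1$, those who leave after two periods get weight $-1$, and the rest get weight zero. With additive offers, the target in part (i) is $\psi_d-\psi_o$ for every $n$. If match effects are bounded, $\DID_n(o,d)$ thus converges geometrically to $\psi_d-\psi_o$ under any choice rule.

\medskip\noindent{\bf Example~\ref{ex} (continued).} Relative to firm 1, the unweighted regression gives approximately $-0.036$ and $-0.072$ for firms 2 and 3. The signed regression gives the causal values $0.02$ and $0.04$, in or out of steady state.

\section{Necessity of the Conditions}\label{sec:necessity}

\subsection{The number of periods}

\begin{theorem}[lower bounds]\label{thm:lower}\leavevmode
\begin{enumerate}[(i)]
\item Take any economy satisfying Assumptions~\ref{ass:sel} and~\ref{ass:reg} in which $H_\theta\le\frac12$ and each $Y(j)$ is unbounded above and below given $\theta$. For every $\psi^*\in\mathbb R^K$, there is a job ladder with the same shares and the same distribution of two-period data in which $m_\theta(j)=\psi^*_j$ for all workers. It satisfies Assumption~\ref{ass:sel}, and also Assumption~\ref{ass:reg} if there are finitely many types.
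\item Fix $\delta,\lambda>0$ with $\delta+\lambda\le1$, common to all workers. There are two job ladders with two linked firms, additive offers and wages in $\{-1,1\}$ that have the same distribution of three-period data and different values of $\psi_2-\psi_1$.
\item Fix $\delta,\lambda$ as in (ii), and let $T\ge2$. There are two economies satisfying Assumptions~\ref{ass:sel} and~\ref{ass:reg}, with two firms, common shares and wages in $\{-1,1\}$, that have the same distribution of $T$-period data and whose values of $\ATE(1,2;1)$ differ by at least
\[
\Big(\frac{\lambda}{60\,C}\Big)^{T-1}.
\]
In both economies each $v_n$ is constant across workers, so the same gap applies to $\ATE(1,2;v_n)$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) show that three and four periods are the exact requirements on a job ladder. Part (iii) shows that the ladder assumption cannot simply be dropped from the exact results at any finite $T$. It also shows that the geometric order in Theorem~\ref{thm:common}(ii) cannot be improved. We do not determine the best base of the geometric rate.

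\subsection{Interpreting, testing and relaxing the conditions}

Some restriction on the mobility rule is unavoidable. Replacing $F(dy)$ by $q(y)F(dy)$ and $a(x,y)$ by $a(x,y)/q(y)$ leaves the law of every history unchanged. With the function $q$ constructed in the proof of Theorem~\ref{thm:lower}(i), this produces arbitrary firm effects even in an infinite panel. Assumption~\ref{ass:sel}(ii) rules out such changes.

The model is restrictive in several ways. It excludes switching costs, offer distributions that change with the current job, persistent shocks to match quality during a job, and unknown job-specific layoff risk. It also excludes starting wages that depend on the previous job, as in \citet{PVR}. Finally, $F_\theta$ covers only jobs that the worker takes with positive probability. Jobs that she would refuse even when displaced, the margin stressed by \citet{BS}, leave no trace in the data and are not part of our target.

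The model can be refuted. By \eqref{eq:rep}, new hires must be at least as numerous as survivors in every firm and wage range, conditional on anything observed up to period 0. On a job ladder with common shares, $W\{\ind_j(X_2)-f_j\}$ must also have mean zero conditional on that information.

Known differences in turnover across dates, tenures or firms can be built into the weights.

\begin{proposition}[differences in turnover]\label{prop:ext}
Suppose Assumption~\ref{ass:sel} holds, and let $R(g)$ be the right side of \eqref{eq:rep}.
\begin{enumerate}[(i)]
\item Suppose the probability of moving in period $t$ is instead $e_t\,a(X_{t-1},Z_t)$, where $e_t>0$ is a known function of the observed history before $t$. Then
\[
E\Big[\frac{M_2}{e_2}\{g(X_2)+M_1g(X_1)\}-\frac{M_1}{e_1}g(X_1)\Bigm|\theta\Big]=e_1R(g).
\]
\item Suppose instead that a worker in job $x$ leaves the sample with probability $\ell(x)\le1-h(x)$, her moving probabilities being unchanged. Set $W=0$ if she leaves by period 2. Then
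\[
E\big[Wg(X_2)-M_1\{\ell(X_1)-\ell(X_0)\}g(X_1)\mid\theta\big]=R(g).
\]
\end{enumerate}
\end{proposition}

Only differences in $\ell$ enter part (ii), so exit rates that vary across workers but not across jobs need no correction.

\section{Conclusion}

When workers select on gains, the wage changes of movers can satisfy every cycle restriction and still misstate what firms pay. The timing of moves supplies the missing information. On a job ladder, the same preferences that govern entry into a job also govern exit from it, and a difference between two cohorts of hires cancels them exactly. Causal firm effects are then identified from three periods with common shares, and from four with additive offers. With general choice rules they are recovered at a geometric rate. Two questions remain open: whether unknown switching costs can be accommodated, and how to conduct inference for the signed regression when firms are small and meetings are sorted.

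\appendix
\section{Proofs}

\subsection{Auxiliary results}

\begin{lemma}[reweighting]\label{lem:tilt}
Let $Y$ have mean $\mu$ under a probability measure $\nu$, and let $(1+\varepsilon)^{-1}\le q\le1+\varepsilon$. Then
\[
\left|\frac{\int Yq\,d\nu}{\int q\,d\nu}-\mu\right|\le\varepsilon(1+\varepsilon)\int|Y-\mu|\,d\nu .
\]
\end{lemma}
\begin{proof}
The difference equals $\int(Y-\mu)(q-1)\,d\nu/\int q\,d\nu$. Now use $|q-1|\le\varepsilon$ and $\int q\,d\nu\ge(1+\varepsilon)^{-1}$.
\end{proof}

The next lemma is a standard interpolation bound.

\begin{lemma}[prescribed moments]\label{lem:mom}
Let $0<\gamma\le1$, $n\ge1$ and $y_0,\dots,y_n\in\mathbb R$. There is a finitely supported signed measure $\nu$ on $[-\gamma,\gamma]$ with $\int\zeta^t\nu(d\zeta)=y_t$ for $0\le t\le n$ and total variation $\|\nu\|\le(2e/\gamma)^n\max_t|y_t|$.
\end{lemma}
\begin{proof}
Let $L_0,\dots,L_n$ be the Lagrange polynomials for the nodes $\zeta_i=\gamma(2i/n-1)$. Let $\Lambda$ be the linear functional with $\Lambda(\zeta^t)=y_t$, and put mass $\Lambda(L_i)$ at $\zeta_i$. By the interpolation formula, this measure has the required moments. The absolute values of the coefficients of $L_i$ sum to at most
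\[
\prod_{k\ne i}\frac{1+|\zeta_k|}{|\zeta_i-\zeta_k|}\le\frac{(n/\gamma)^n}{i!\,(n-i)!}.
\]
The sum of these bounds over $i$ is $(2n/\gamma)^n/n!\le(2e/\gamma)^n$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:anatomy}}

On $\{W\ne0\}$, each $X_{k+2}$ is one of $Z_1,\dots,Z_{k+2}$. Hence $E[|V_n(g)|\mid\theta]\le2^n(n+2)F(|g|)$, so the expectations of $V_n$ used below are finite.

\begin{proof}[Proof of Lemma~\ref{lem:triple}]
Write $p_1=p(x,y)$, $p_2=p(y,z)$ and $p_3=p(z,x)$. By Assumption~\ref{ass:sel}, the left side of \eqref{eq:triple} is
\begin{align*}
&\{\delta+\lambda(1-p_3)\}\{\delta+\lambda(1-p_2)\}+(\delta+\lambda p_1)\lambda(p_2+p_3-1)\\
&\qquad=\delta^2+\delta\lambda+\lambda^2\{(1-p_2)(1-p_3)+p_1(p_2+p_3-1)\}.
\end{align*}
Since $p_2+p_3-1=p_2p_3-(1-p_2)(1-p_3)$, the last term in braces equals $p_1p_2p_3+(1-p_1)(1-p_2)(1-p_3)=\chi(x,y,z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
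Let $x=X_0$. On the events $(M_1,M_2)=(1,1)$, $(0,1)$ and $(1,0)$, the job $X_2$ has the following densities with respect to $F$:
\[
\int a(x,z)a(z,y)F(dz),\qquad \{1-h(x)\}a(x,y),\qquad a(x,y)\{1-h(y)\}.
\]
The weight $W$ equals $1$, $1$ and $-1$ on these events and is zero otherwise. The weighted density is therefore
\begin{equation}\label{eq:b0}
b_0(y):=\int a(x,z)a(z,y)F(dz)+a(x,y)\{h(y)-h(x)\}.
\end{equation}
This is the integral over $z$ of the left side of \eqref{eq:triple}, which proves \eqref{eq:rep}. On a job ladder, $u(x)$, $u(y)$ and $u(z)$ are distinct for $F\otimes F$-almost every $(y,z)$. Both products in $\chi(x,y,z)$ then vanish, which gives \eqref{eq:ladder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
{\bf Step 1: The weights compute powers of $L:=A+h$.} For each $t$,
\[
E[(-1)^{1-M_t}g(X_t)\mid\theta,\text{ history up to }t-1]=\{Ag-(1-h)g\}(X_{t-1})=(L-I)g(X_{t-1}).
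\]
Iterating this identity and applying the binomial theorem gives
\[
E[V_n(g)\mid\theta]=E\Big[W\sum_{k=0}^n\binom nk(L-I)^kg(X_2)\Bigm|\theta\Big]=E[W\,L^ng(X_2)\mid\theta]=\int b_0\,L^ng\,dF .
\]

{\bf Step 2: The adjoint is an averaging operator.} For bounded $b$, define
\[
Qb(y):=\frac1C\Big\{\int a(x,y)b(x)F(dx)+h(y)b(y)\Big\}.
\]
Fubini's theorem gives $\int b\,Lg\,dF=C\int(Qb)\,g\,dF$. Hence $E[V_n(g)\mid\theta]=C^n\int g\,b_n\,dF$, where $b_n:=Q^nb_0$. The operator $Q$ is positive, and
\[
Q1(y)=\frac1C\int\{a(x,y)+a(y,x)\}F(dx)=1 .
\]
By Lemma~\ref{lem:triple}, $\delta H\le b_0\le\delta H+\lambda^2$. The same bounds thus hold for $b_n$. They give the stated bounds on $v_n=C^nF(b_n)$.

{\bf Step 3: Contraction.} We use Doeblin's argument. Since $a\ge\delta$ and $C=\delta+H$, we can write $Qb=(\delta/C)F(b)+(H/C)Q'b$, where $Q'$ is positive and $Q'1=1$. Each application of $Q$ therefore multiplies $\sup b-\inf b$ by at most $H/C$. It follows that
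\[
\frac{\sup b_n}{\inf b_n}\le1+\frac{\lambda^2}{\delta H}\Big(\frac HC\Big)^n\le1+\varepsilon_n,
\]
because the middle expression is increasing in $\lambda/\delta$. The function $q_n:=b_n/F(b_n)$ then satisfies \eqref{eq:geo}. On a job ladder, $b_0=\delta H$ almost everywhere, and $Q$ preserves this property.
\end{proof}

\subsection{Proofs for Section~\ref{sec:common}}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
For (i), equation \eqref{eq:ladder} with $g=\phi(w)\ind_j$ shows that the numerator is $f_jE[\delta H\phi(Y(j))]$. With $g=\ind_j$, it shows that the denominator is $f_jE[\delta H]>0$.

For (ii), let $\nu$ be the law of $(\theta,y)$ when $\theta$ is drawn with weight $v_n$ and $y\sim F_\theta(\cdot\mid J=j)$. By \eqref{eq:geo} and common shares, the ratio equals $\int wq_n\,d\nu/\int q_n\,d\nu$. Since $\int w\,d\nu=\mu(j;v_n)$, Lemma~\ref{lem:tilt} applies.
\end{proof}

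\begin{proof}[Proof of Theorem~\ref{thm:ate}]
{\bf Part (i), Step 1: One identity for each duration.} Let $r(x):=F\{z:u(z)\le u(x)\}$. Then $r(Z)$ is uniform on $[0,1]$, and $a(x,z)=\delta+\lambda\ind\{r(z)>r(x)\}$ for almost every $z$. The probability of staying is $s(x):=1-h(x)=1-H+\lambda r(x)$. For $t\ge1$,
\[
\int ts(z)^{t-1}\{a(x,z)-a(y,z)\}F(dz)=\int_{r(x)}^{r(y)}\lambda t(1-H+\lambda r)^{t-1}dr=s(y)^t-s(x)^t .
\]
Multiply \eqref{eq:triple} by $ts(z)^{t-1}$ and integrate over $z$. The cycle term vanishes for almost every $y$, so
\begin{equation}\label{eq:tid}
t\int a(x,z)s(z)^{t-1}a(z,y)F(dz)+s(x)^ta(x,y)-a(x,y)s(y)^t=\delta H\int ts^{t-1}dF .
\end{equation}
Let $\tau_0$ be the period of the first move. The truncated statistic is $\sum_{t=1}^nD_t(g)$, where
\begin{equation}\label{eq:Dt}
D_t(g):=tM_1\ind\{\tau=t\}g(X'')+\ind\{\tau_0=t+1\}g(X')-M_1\ind\{\tau>t\}g(X').
\end{equation}
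The variable $D_t(g)$ depends only on periods $0,\dots,t+1$. The conditional means of its three terms are the integrals of $g(y)$ against the three terms on the left of \eqref{eq:tid}, with $x=X_0$. Hence $E[D_t(g)\mid\theta]=F(g)\,\delta H\int ts^{t-1}dF$.

{\bf Step 2: Summing over durations.} We have
\[
\delta H\int h^{-2}dF=\delta H\int_0^1\frac{dr}{(H-\lambda r)^2}=1,\qquad
\sum_{t>n}ts^{t-1}=\frac{(1+nh)(1-h)^n}{h^2}.
\]
The function $(1+nh)(1-h)^n$ is nonincreasing on $[0,1]$, and $h\ge\delta$. This gives the bounds on $c_n:=\delta H\sum_{t\le n}\int ts^{t-1}dF$. Summing \eqref{eq:Dt} over all $t\ge1$ gives
\[
M_1\tau g(X'')+(1-M_1)g(X')-M_1(\tau-1)g(X')=g(X')+M_1\tau\{g(X'')-g(X')\}.
\]
Moreover, $\sum_t|D_t(g)|\le|g(X')|+M_1\tau\{|g(X')|+|g(X'')|\}$. Since $a\le H$ and $h\ge\delta$, the conditional mean of this bound is at most $3(1+\kappa)^2F(|g|)$. Dominated convergence yields \eqref{eq:twomoves}. With common shares, averaging over $\theta$ gives $f_j\mu(j;1)$ for $g=w\ind_j$ and $f_j$ for $g=\ind_j$.

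{\bf Part (ii).} Fix $\theta$ with $F(|w|)<\infty$. The transition kernel of $X_t$ dominates $\delta F$. The chain is therefore positive Harris recurrent, with some invariant law $\pi$, and so is the chain of its blocks of $n+3$ consecutive periods, move indicators included. For such chains, time averages of integrable functions converge almost surely to their stationary means from every initial state \citep[Theorem~17.0.1]{MT}. The time average of the shifts of $V_n(g)$ thus converges to the $\pi$-average of \eqref{eq:geo} over the initial job. This limit has the form $\bar v\int g\bar q\,dF$, with $\bar v>0$ and $(1+\varepsilon_n)^{-1}\le\bar q\le1+\varepsilon_n$. By Lemma~\ref{lem:tilt}, the ratio of the limits for $g=w\ind_j$ and $g=\ind_j$ converges to $m_\theta(j)$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Let $c=E[\delta H]\in[1/B,1]$ and $r,s\in\{0,1\}$. By \eqref{eq:ladder}, $E[W_iY_i^r\ind\{J_i=j\}]=cf_j\mu_j^r$. Hence
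\[
E[U_{rs}]=Kc^2\sum_jf_j^2\mu_j^{r+s}.
\]
Substituting these means into $\widehat{\mathcal V}$ gives $\mathcal V$. We have $|\mu_j|\le B^{3/2}$ and $1\le K\sum_jf_j^2\le B$. The means are therefore bounded, and $E[U_{00}]\ge B^{-2}$.

On $\{W\ne0\}$, $X_2$ equals $Z_1$ or $Z_2$. Thus $E[W_i^2Y_i^{2r}\ind\{J_i=j\}]\le2f_jE[Y(j)^{2r}]=O(1/K)$ uniformly in $j$. The kernel $K\ind\{J_i=J_{i'}\}W_iW_{i'}Y_i^rY_{i'}^s$ consequently has second moment $O(K)$. Its conditional mean given worker $i$ is $Kcf_{J_i}\mu_{J_i}^sW_iY_i^r$, which has second moment $O(1)$, and likewise for worker $i'$. The variance formula for U-statistics \citep{Hoeffding} gives $\operatorname{Var}(U_{rs})=O(1/N+K/N^2)$. The claim follows because $\widehat{\mathcal V}$ is a Lipschitz function of the $U_{rs}$ in a fixed neighborhood of their means.
\end{proof}

\subsection{Proofs for Section~\ref{sec:akm}}

\begin{proof}[Proof of Theorem~\ref{thm:akm}]
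{\bf Part (i).} Condition the $k$th term of $V_n^+(G)$ on the history up to period $k+2$. This shows that $E[V_n^+(G)\mid\theta]=E[V_n(g)\mid\theta]$ for $g(y)=\int a(y,z)G(y,z)F(dz)$. If $G(y,z)=G(z,y)$, then \eqref{eq:geo} and an exchange of $y$ and $z$ give
\[
E[V_n^+(G)\mid\theta]=\frac{Cv_n}2\iint G(y,z)\,\tilde q(y,z)\,F(dy)F(dz),\qquad
\tilde q(y,z):=\frac{q_n(y)a(y,z)+q_n(z)a(z,y)}{C}.
\]
Since $a(y,z)+a(z,y)=C$, the function $\tilde q$ is a convex combination of values of $q_n$. It obeys the bounds in \eqref{eq:geo}, and it equals one almost everywhere on a job ladder.

Both $I_{od}+I_{do}$ and $\Delta(I_{od}-I_{do})$ are symmetric. Let $\nu$ be the law of $(\theta,y,z)$ when $\theta$ is drawn with weight $v_n^{od}$, and $y$ and $z$ are drawn independently from $F_\theta(\cdot\mid J=o)$ and $F_\theta(\cdot\mid J=d)$. Then
\[
P_n(o,d)=E[v_n^{od}]\int\tilde q\,d\nu>0,\qquad \DID_n(o,d)=\frac{\int\Delta\tilde q\,d\nu}{\int\tilde q\,d\nu}.
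\]
Since $\int\Delta\,d\nu=\ATE(o,d;v_n^{od})$, Lemma~\ref{lem:tilt} completes the argument.

{\bf Part (ii).} Let $\beta\in\mathbb R^K$ be the coefficient vector, with $\beta_1=0$. Moves within a firm have zero regressors, and moves between unlinked firms have probability zero on $\{W\ne0\}$. The normal equation for firm $d\ge2$ is therefore
\[
\sum_{o\text{ linked to }d}P_0(o,d)\{\DID_0(o,d)-(\beta_d-\beta_o)\}=0 .
\]
By part (i) and additive offers, $\DID_0(o,d)=\psi_d-\psi_o$. So $\beta_j=\psi_j-\psi_1$ is a solution. Let $\eta$ be the difference of two solutions. Multiply the $d$th homogeneous equation by $\eta_d$ and sum over $d$, using $\eta_1=0$ and the symmetry of $P_0$. This gives $\sum_{o<d}P_0(o,d)(\eta_d-\eta_o)^2=0$. Connectedness implies $\eta=0$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:necessity}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
We modify each type separately. For each $j$ with $f(j)>0$, put $t_j=2\psi_j^*-m(j)$. Both $F(\cdot\mid J=j,w>t_j)$ and $F(\cdot\mid J=j,w<t_j)$ are well defined. A unique mixture $G_j$ of the two has mean wage $t_j$. Let
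\[
F^*:=\tfrac12F+\tfrac12\sum_jf(j)G_j .
\]
This distribution has the same shares as $F$, and its mean wage at firm $j$ is $\psi_j^*$. Its density $q$ with respect to $F$ satisfies $\frac12\le q\le\bar q$ for some finite $\bar q\ge1$.

Set $\delta^*=\delta/\bar q$ and $\lambda^*=1-\delta^*$. Since $\delta\le a\le\frac12$,
\[
\pi(y):=\frac{a(X_0,y)/q(y)-\delta^*}{\lambda^*}\in[0,1].
\]
Attach to each offer an unobserved, independent uniform variable $\xi$, and let $u^*(y,\xi)=\pi(y)-\xi$. Give the initial job the value $\xi=\pi(X_0)$, so that its $u^*$ is zero. This defines a job ladder. In period 1, an offer $y$ leads to a move with probability $\delta^*+\lambda^*\pi(y)=a(X_0,y)/q(y)$. The law of $X_1$ on $\{M_1=1\}$ is thus $a(X_0,y)F(dy)$, as before. With finitely many types, $\lambda^*/\delta^*$ is bounded and wages are integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
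Label the firms $j=\pm1$ and let wages be $w=\pm1$. Each economy has two equally likely types, $\sigma=\pm1$. Everyone starts at the same firm and wage, in a job with $u=0$. For every type, $u(Z)$ will be uniform on $(-1,1)$. The joint law of the moves and of the values $u$ of the accepted jobs is then the same for all types in both economies.

Given two moves, let $\eta_1$ and $\eta_2$ be the signs of $u$ at the two new jobs. The probabilities of $(+,+)$, $(-,-)$, $(+,-)$ and $(-,+)$ are proportional to $HC/2$, $\delta C/2$, $H\delta$ and $\delta H$. Hence
\[
\rho:=E[\eta_1\eta_2\mid M_1=M_2=1]=\frac{C^2-4\delta H}{C^2+4\delta H}=\frac{\lambda^2}{C^2+4\delta H}\in(0,1).
\]

In the first economy, an offer with value $u$ has label $(j,w)$ with probability
\[
\tfrac14\{1+\sigma\operatorname{sign}(u)(j+w)/2\}.
\]
For each type, $(j,w)$ is then uniform among offers. Offers are additive and the firm contrast is zero.

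In the second economy, $(j,w)$ is independent of $u$ and has probability $\frac14\{1+\sigma\beta(j+w)\}$, where $\beta=\sqrt\rho/2$. Then $m_\sigma(j)=\sigma\beta/(1+\sigma\beta j)$, so
\[
m_\sigma(1)-m_\sigma(-1)=-\frac{2\beta^2}{1-\beta^2}\ne0\qquad\text{for both }\sigma .
\]
Offers are again additive, now with a nonzero contrast.

It remains to compare the data. Condition on $(M_1,M_2)$ and average over $\sigma$. With one move, the new label is uniform in both economies. With two moves, the two labels have probability
\[
\tfrac1{16}\{1+\rho\,(j_1+w_1)(j_2+w_2)/4\}
\]
in both economies. The distributions of three-period data coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Put $n=T-1$ and $\gamma=\lambda/C$. The proof is a moment-matching argument.

{\bf Step 1: Two families of types.} A job is a triple $(j,b,\varphi)$. Among offers, the firm $j=\pm1$ is a fair coin independent of $(b,\varphi)$, and the unobserved angle $\varphi$ is uniform on the circle. The wage is $w=jb$, with $b=\pm1$. The initial job is $(1,1,\pi/4)$. For $|\zeta|\le\gamma$, let
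\[
a(x,y)=\tfrac C2\{1+\zeta\sin(\varphi_y-\varphi_x)\}.
\]
This satisfies Assumption~\ref{ass:sel}, with $p(x,y)=\frac12+\frac{\zeta}{2\gamma}\sin(\varphi_y-\varphi_x)$.

Types in the first family are indexed by $(\zeta,s)\in[-\gamma,\gamma]\times[-1,1]$ and have $E[b\mid\varphi]=s\cos\varphi$. For them, $m(1)-m(-1)=0$. Types in the second family are indexed by $\eta\in[-1,1]$ and have $\zeta=0$ and $E[b\mid\varphi]=\eta$. For them, $m(1)-m(-1)=2\eta$.

For every type, $h\equiv C/2$. The moves are thus independent coin flips, independent of the sequence of new jobs. In particular, $E[V_k(1)\mid\theta]$ is the same for all types, for every $k$. The firms of the new jobs are independent fair coins. So the law of $T$-period data is a fixed linear function of the law of the signs $(b_1,\dots,b_n)$ of the first $n$ new jobs.

{\bf Step 2: The law of the signs.} In the two families, the probability mass functions are
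\[
\pi_{\zeta,s}(b)=2^{-n}E\prod_{t=1}^n(1+sb_t\cos\varphi_t),\qquad \pi_\eta(b)=2^{-n}\prod_{t=1}^n(1+\eta b_t),
\]
where $\varphi_t$ is the angle of the $t$th new job. They are polynomials of degree at most $n$ in $s$ and in $\eta$, respectively. The angles form a Markov chain with transition density $1+\zeta\sin(\varphi'-\varphi)$ relative to the uniform law. Hence $E[e^{i\varphi_t}\mid\varphi_{t-1}]=(i\zeta/2)e^{i\varphi_{t-1}}$, and
\[
E\cos\varphi_t=(\zeta/2)^t\cos(\pi/4+t\pi/2),\qquad |\cos(\pi/4+t\pi/2)|=2^{-1/2}.
\]

{\bf Step 3: Matching the laws.} By Lemma~\ref{lem:mom}, there is a signed measure $\nu_1$ on $[-1,1]$ with moments $\ind\{t=1\}$ for $0\le t\le n$ and $\|\nu_1\|\le(2e)^n$. Integrating a polynomial of degree at most $n$ against $\nu_1$ returns its derivative at zero. There is also a signed measure $\nu_2$ on $[-\gamma,\gamma]$ with moments $2^t/\cos(\pi/4+t\pi/2)$ and $\|\nu_2\|\le\sqrt2(4e/\gamma)^n$. By Step 2,
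\[
\iint\pi_{\zeta,s}(b)\,\nu_1(ds)\,\nu_2(d\zeta)=2^{-n}\sum_{t=1}^nb_t=\int\pi_\eta(b)\,\nu_1(d\eta).
\]
Let $\nu$ be the signed measure on the disjoint union of the two families that equals $-\nu_2\otimes\nu_1$ on the first and $\nu_1$ on the second. It has total mass zero and integrates the law of the data to zero. It integrates $m(1)-m(-1)$ to $2\int\eta\,\nu_1(d\eta)=2$.

The positive and negative parts of $\nu$ have the same mass,
\[
\tfrac12\|\nu\|\le\tfrac12\{(2e)^n+\sqrt2(8e^2/\gamma)^n\}\le(8e^2/\gamma)^n .
\]
Normalizing them gives two economies, each with finitely many types, that generate the same data. Their average effects differ by at least $2\{\gamma/(8e^2)\}^n\ge(\gamma/60)^n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
By \eqref{eq:b0}, $R(g)=(A^2-hA+Ah)g(X_0)$. In part (i), the conditional means of $M_2g(X_2)/e_2$, $M_1M_2g(X_1)/e_2$ and $M_1g(X_1)/e_1$ are
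\[
Ag+e_1(A-h)Ag,\qquad e_1A(hg),\qquad Ag,
\]
each evaluated at $X_0$. The first plus the second minus the third equals $e_1R(g)$.

In part (ii), the probability of staying is $1-h-\ell$. The calculation leading to \eqref{eq:b0} then gives the density $b_0(y)+a(X_0,y)\{\ell(y)-\ell(X_0)\}$. The integral of $g$ against the extra term is $E[M_1\{\ell(X_1)-\ell(X_0)\}g(X_1)\mid\theta]$.
\end{proof}

\end{document}
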